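# A sharp logarithmic threshold for the periodic Westervelt equation at small diffusivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the time-periodic Westervelt equation on a bounded domain in $\mathbb R^d$, $d\in\{2,3\}$, with merely bounded coefficients and a sound diffusivity of size $\nu\ll1$. The known fixed point argument for such media requires excitations that are polynomially small in $\nu$. We prove that, for every medium and almost every frequency, the problem is well-posed for all time-analytic excitations of size $|\log\nu|^{-(d+1)-\varepsilon}$, with bounds uniform in $\nu$. The exponent $d+1$ is optimal: in almost every reflecting box, for a suitable smooth nonlinearity coefficient, uniqueness fails at amplitude $|\log\nu|^{-(d+1)+\varepsilon}$. The multiharmonic approximations converge at a geometric rate independent of $\nu$, down to an error that is a power of $\nu$. For absorbing boundaries we also show that, at every frequency and at amplitudes $\nu^{o(1)}$, the periodic state is reached from rest. The main tool is a wave action estimate, which replaces the energy estimate.

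## 1. Introduction

Harmonic ultrasound imaging operates in a regime where nonlinearity is weak and attenuation can be much weaker still. In water at 1 MHz and 1 MPa, the relative size of the nonlinear term is about $10^{-3}$, and that of the diffusive term is about $10^{-5}$. Moreover, the material parameters jump across interfaces. A model for this situation is the periodic Westervelt problem

$$
\begin{cases}
u_{tt}-c^2(x)\Delta u-b(x)\Delta u_t=\eta(x)(u^2)_{tt}+h&\text{in }(0,T)\times\Omega,\\
\beta u_t+\gamma u+\partial_{\mathbf n}u=0&\text{on }(0,T)\times\partial\Omega,\\
u(0)=u(T),\quad u_t(0)=u_t(T)&\text{in }\Omega .
\end{cases}\tag{1.1}
$$

Here $u$ is the pressure, $c$ the sound speed, $b$ the diffusivity, $\eta$ the nonlinearity coefficient, and $h$ an excitation with fundamental frequency $\omega=2\pi/T$. To quantify the weakness of the attenuation, we write

$$b=\nu b_0(x),\qquad \ell=\log(1/\nu).$$

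Rainer and Kaltenbacher [17] proved that (1.1) with $L^\infty$ coefficients is well-posed for $\|h\|_{L^2}\le\delta$, and that a multilevel multiharmonic scheme converges. Their proof needs $\delta\lesssim K^{-2}$, where $K$ is the norm of the linear solution operator. Even in a homogeneous medium, a wave packet of frequency $\nu^{-1/2}$ shows that $K\gtrsim\nu^{-1/2}$, so that $\delta=O(\nu)$. The reason is that the equation is quasilinear and the damping is used to absorb the nonlinearity. This excludes the regime described above.

The other periodic results for such models that we know of also keep the diffusivity fixed [1, 4, 7, 18]. So do the global theory for the initial value problem [8] and Rabinowitz's theorem for damped fully nonlinear wave equations [16]. Estimates uniform in the diffusivity are available on bounded time intervals [9]. Periodic solutions are also known for weakly damped linear and semilinear systems [13], and for the undamped Kirchhoff equation [2].

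In this paper we determine how small the excitation has to be. We

- prove that only the first $O(\ell)$ Helmholtz problems enter the smallness condition, cf. Theorems 3.1 and 3.2;
- deduce well-posedness up to amplitude $\ell^{-(d+1)-\varepsilon}$ for almost every $\omega$, with no smoothness or nontrapping assumption on the medium, cf. Theorem 3.3;
- show that the exponent $d+1$ cannot be improved, cf. Theorem 3.4;
- obtain $\nu$-independent convergence rates for the scheme of [17], cf. Theorem 4.1;
- show that the periodic state is reached from rest at amplitudes $\nu^{o(1)}$ if $\beta>0$, cf. Theorem 5.1.

The linearization of (1.1) has the time-dependent inertial coefficient $1-2\eta u$. This coefficient can feed energy into a perturbation much faster than diffusion removes it. However, it creates *wave action* (energy divided by frequency) only by coupling positive to negative frequencies. That coupling is exponentially weak unless the lowest harmonics are involved, and these are controlled by nonresonance.

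Conservation of wave action is classical in physics [14, 19], and linear systems of coupled harmonics are analyzed in [15]. To our knowledge, the use of wave action to solve (1.1) is new. The auxiliary Helmholtz bounds follow known lines. Polynomial bounds at most frequencies are due to Lafontaine, Spence and Wunsch [12], and the exponent $4/3$ is familiar from Carleman estimates with bounded potentials [11]. The Diophantine lemma behind Theorem 3.4 is a variant of quantitative Oppenheim theorems for generic forms [3], and we prove it by Kaufman's projection argument [10].

Section 2 fixes the notation. Section 3 contains the well-posedness results, Section 4 treats the multiharmonic approximation, and Section 5 the initial value problem. The longer proofs are in the appendices.

## 2. Notation and auxiliary results

Throughout, $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, is a bounded connected open set with $C^{1,1}$ boundary. For $\beta=0$ we also admit convex domains. We assume that $\beta\ge0$ and $\gamma>0$ are constants, that $\eta$ is real, and that

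$$c,b_0>0,\qquad c,\ 1/c,\ b_0,\ 1/b_0,\ \eta\in L^\infty(\Omega).$$

We fix $\sigma_0>0$, let $\sigma\in[\sigma_0,\ell]$, and put

$$N=\lceil 20\ell/\sigma\rceil,\qquad\text{so that}\qquad e^{-\sigma N}\le\nu^{20},\quad e^\sigma\le\nu^{-1}.$$

Constants may depend on $\Omega,c,b_0,\eta,\beta,\gamma,\omega,\sigma_0$ and $\varepsilon$, but not on $\nu$, $\sigma$, $h$ or a truncation level. All statements are for sufficiently small $\nu$. The norm $\|\cdot\|$ and the inner product $(\cdot,\cdot)$ are those of $L^2$, in space or in space-time. The subscript $\partial$ refers to $L^2(\partial\Omega)$, and $\langle m\rangle=1+|m|$.

For $m\in\mathbb R$ let

$$
\begin{aligned}
V_m&=\{v\in H^2(\Omega):\partial_{\mathbf n}v+(\gamma+i\beta m\omega)v=0\},\\
L_mv&=-m^2\omega^2v-(c^2+im\omega b)\Delta v,\\
|v|_m&=\langle m\rangle^2\|v\|+\|v\|_{H^2}+\nu|m|\,\|\Delta v\|.
\end{aligned}
$$

For $v\in V_m$, Green's formula reads

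$$(v,-\Delta v)=\|\nabla v\|^2+(\gamma-i\beta m\omega)\|v\|_\partial^2 .\tag{2.1}$$

Thus $\|v\|_{H^1}^2\le C\|v\|\|\Delta v\|$. Elliptic regularity for the Robin problem [5] gives $\|v\|_{H^2}\le C(\|\Delta v\|+\beta|m|\|v\|_{H^1})$. Hence

$$|v|_m\le C\big(\langle m\rangle^2\|v\|+(1+\nu|m|)\|\Delta v\|\big).\tag{2.2}$$

**Lemma 2.1.** *The operator $L_m:V_m\to L^2(\Omega)$ is bijective. The best constant in $|v|_m\le R_m\|L_mv\|$ satisfies $R_m\le C\big(1+(\nu\langle m\rangle)^{-1}\big)$.*

*Proof.* Since $\Delta:V_m\to L^2$ is bijective, $L_m$ is Fredholm of index zero. It therefore suffices to prove the estimate. Let $f=L_mv$ and $k=m\omega$. For small $|m|$ we use $\|v\|\le C\|\Delta v\|\le C(\|f\|+m^2\|v\|)$. Otherwise, the identity

$$\operatorname{Im}(f,-\Delta v)=\beta k^3\|v\|_\partial^2+k\|\sqrt b\,\Delta v\|^2$$

gives $\nu|m|\|\Delta v\|\le C\|f\|$. The equation then bounds $k^2\|v\|$, and (2.2) completes the proof. ∎

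**Lemma 2.2.** *Let $L_m^0=-m^2\omega^2-c^2\Delta$. The estimate $\langle m\rangle^2\|v\|+\|\Delta v\|\le\mu_m\|L_m^0v\|$ holds on $V_m$*

*(a) with $\mu_m=C\langle m\rangle^{d+1+\varepsilon}$ for all $m\in\mathbb Z$, for almost every $\omega$ and every $\varepsilon>0$;*

*(b) with $\mu_m=\exp(C\langle m\rangle^{4/3})$ for all $m\in\mathbb R$, for every $\omega$, if $\beta>0$.*

*Proof.* See Appendix C. ∎

Since $\|(L_m-L_m^0)v\|\le C\nu|m|\|\Delta v\|$, it follows that

$$R_m\le C\mu_m\quad\text{whenever }\nu\langle m\rangle\mu_m\text{ is sufficiently small}.\tag{2.3}$$

Time ranges over $\mathbb G=\mathbb T:=\mathbb R/T\mathbb Z$ unless we explicitly allow $\mathbb G=\mathbb R$. We write $u(t)=\int u_me^{im\omega t}\,dm$, where $dm$ is counting measure on $\mathbb Z$ or Lebesgue measure on $\mathbb R$, respectively. We normalize $\|u\|^2=\int\|u_m\|^2dm$. The multiplier with symbol $\rho(m)$ is denoted by $\rho(D)$, and $\Pi_J$ is the projection onto $|m|\le J$. We set

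$$M_N=\max\Big\{1,\sup_{|m|\le N}R_m\Big\},$$

where $m$ runs over the frequencies of $\mathbb G$.

For $s\ge0$ the spaces $Y_s$ and $X_s$ are defined by the norms

$$\|f\|_{Y_s}^2=\int\langle m\rangle^2e^{2s|m|}\|f_m\|^2dm,\qquad \|u\|_{X_s}^2=\int\langle m\rangle^2e^{2s|m|}|u_m|_m^2\,dm.$$

Elements of $X_s$ are required to satisfy $u_m\in V_m$, but we use the norm also without this condition. For $s>0$, elements of $Y_s$ are analytic in time and only $L^2$ in space. Uniformly in $\nu$, the space $X_0$ embeds into $H^3(\mathbb G;L^2)\cap H^1(\mathbb G;H^2)$, and hence into $L^\infty$.

With

$$\mathcal Lu=u_{tt}-c^2\Delta u-b\Delta u_t,\qquad \mathcal Q(u,v)=\eta(uv)_{tt},\qquad \mathcal P(u)=\mathcal Lu-\mathcal Q(u,u),$$

problem (1.1) reads $\mathcal P(u)=h$. The Cauchy–Schwarz inequality and $H^2\subset L^\infty$ give

$$\int e^{s|m|}\|u_m\|_{L^\infty}\,dm\le C\|u\|_{X_s}.\tag{2.4}$$

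Using $\langle m\rangle^3\le4(\langle j\rangle^3+\langle m-j\rangle^3)$ and Young's convolution inequality, we obtain, uniformly in $s$,

$$\|\mathcal Q(u,v)\|_{Y_s}\le C\|u\|_{X_s}\|v\|_{X_s}.\tag{2.5}$$

This also holds if $u$ is periodic and $v$ is defined on $\mathbb R$, as one sees by applying the periodic argument on each coset of $\mathbb Z$.

## 3. Existence and uniqueness of periodic solutions

We begin with the linearized equation. We consider bounded real functions $q$ on $\mathbb G\times\Omega$ such that, for all $w$,

$$
\begin{aligned}
\|\rho(D)(qw)\|&\le\kappa\|\rho(D)w\|\quad\text{for }\rho(m)\in\{1,\ \langle m\rangle^{-1/2},\ e^{\sigma m},\ e^{-\sigma|m|}\},\\
\|(qw)_{tt}\|_{Y_0}&\le\kappa\|w\|_{X_0}.
\end{aligned}\tag{3.1}
$$

Each of these weights satisfies $\rho(m)\le Ce^{\sigma|m-j|}\rho(j)$. By (2.4) and (2.5), the function $q=2\eta u$ therefore satisfies (3.1) with $\kappa=C\|u\|_{X_\sigma}$.

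**Theorem 3.1** [Linear well-posedness]. *There is $\kappa_0>0$ with the following property. Let $\mathbb G\in\{\mathbb T,\mathbb R\}$, and let $q$ satisfy (3.1) with $\kappa M_N\le\kappa_0$. Then, for every $J\in[1,\infty]$, the operator*

$$w\mapsto\mathcal Lw-\Pi_J(qw)_{tt}$$

*is an isomorphism from $\Pi_JX_0$ onto $\Pi_JY_0$, and its inverse has norm at most $C\nu^{-6}$.*

*Proof.* See Appendix A. ∎

A Neumann series would require $\kappa\sup_mR_m$ to be small. Theorem 3.1 allows arbitrary resonances above the $N$-th harmonic. The factor $\nu^{-6}$ is harmless, since it will only multiply much smaller residuals.

**Theorem 3.2** [Nonlinear well-posedness]. *There is $\varepsilon_0>0$ with the following property. Let $h\in Y_\sigma$ be real, and suppose that*

$$M_N\,r<\varepsilon_0,\qquad\text{where}\quad r:=\|h\|_{Y_\sigma}+\|\mathcal L^{-1}\Pi_Nh\|_{X_\sigma}.\tag{3.2}$$

*Then (1.1) has a real solution $u=u^N+w\in X_0$ with*

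$$u^N=\Pi_Nu^N,\qquad\|u^N\|_{X_\sigma}\le2r,\qquad\|w\|_{X_0}\le C\nu^{14}r,\qquad 1-2\eta u\ge\tfrac12 .$$

*It depends smoothly on $h$. It is the only solution with $M_N\|u\|_{X_0}\le3\varepsilon_0$ and $\|(I-\Pi_N)u\|_{X_0}\le\nu^7$.*

*Proof.* See Appendix B. ∎

We next define a threshold that does not refer to the method of proof. Fix $\sigma>0$. Let $\delta_*(\nu)$ be the supremum of all $\delta$ for which there is a $C^1$ map

$$\mathcal S:\{h\text{ real}:\|h\|_{Y_{2\sigma}}<\delta\}\to X_0,\qquad\mathcal S(0)=0,\qquad\mathcal P(\mathcal S(h))=h.$$

Thus $\delta_*(\nu)$ measures how far the small-data solution operator can be continued.

**Theorem 3.3** [Admissible amplitudes].

*(a) For almost every $\omega$, all fixed $\sigma,\varepsilon>0$, and small $\nu$, condition (3.2) holds whenever $\|h\|_{Y_{2\sigma}}\le\ell^{-(d+1)-\varepsilon}$. The solution satisfies $\|u\|_{X_0}\le C\|h\|_{Y_{2\sigma}}$. In particular,*

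$$\delta_*(\nu)\ge|\log\nu|^{-(d+1)-\varepsilon}.$$

*(b) If $\beta>0$, then for every $\omega$ there is $C_*$ such that (3.2) holds, with $\sigma=\ell^{4/7}$, for all $h=\operatorname{Re}(\hat he^{i\omega t})$ with $\|\hat h\|\le\exp(-C_*\ell^{4/7})$.*

*Proof.* (a) Here $N\le C\ell$. Lemma 2.2(a) and (2.3) give $R_m\le C\langle m\rangle^{d+1+\varepsilon/2}$ for $|m|\le N$. Hence $r\le C\|h\|_{Y_{2\sigma}}$ and $M_Nr\le C\ell^{-\varepsilon/2}$.

(b) Here $N\le21\ell^{3/7}$, so $N^{4/3}\le C\sigma$. Lemma 2.2(b) and (2.3) give $M_N\le e^{C\sigma}$ and $r\le Ce^\sigma\|\hat h\|$. ∎

**Theorem 3.4** [Sharpness]. *Let $\Omega=\prod_{j=1}^d(0,a_j)$, $c=b_0=1$, $\beta=0$ and $\eta=1/\psi$, where $\psi>0$ is the principal eigenfunction of the Robin Laplacian. For almost every $(a_1,\dots,a_d,\omega)$, all fixed $\sigma,\varepsilon>0$, and small $\nu$, there is a real excitation $h$ with two distinct real solutions $u_\pm$ of (1.1) such that*

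$$\|h\|_{Y_{2\sigma}}+\|u_\pm\|_{X_{2\sigma}}\le\ell^{-(d+1)+\varepsilon}.$$

*Moreover,*

$$\delta_*(\nu)=|\log\nu|^{-(d+1)+o(1)}\qquad\text{as }\nu\to0.$$

*Proof.* See Appendix D. ∎

**Remark 3.5.** Finite smoothness of $h$ in time is not enough for a logarithmic threshold. For $s\in\mathbb N_0$, take $n\approx\nu^{-1/(s+d+4)}$ in Appendix D. This gives two small solutions for an excitation whose $H^s(\mathbb T;L^2)$ norm is at most $C(n^{-(d+1)+\varepsilon}+\nu n^{s+3})$, which is a positive power of $\nu$.

## 4. Convergence of the multiharmonic iteration scheme

Truncating (1.1) to $J$ harmonics gives the coupled Helmholtz system

$$\Pi_J\big(\mathcal P(u^J)-h\big)=0,\qquad u^J\in\Pi_JX_0.\tag{4.1}$$

The scheme of [17] adds one harmonic per step and solves only decoupled linear problems:

$$\tilde u^0=0,\qquad\mathcal L\tilde u^J=\Pi_J\big(h+\mathcal Q(\tilde u^{J-1},\tilde u^{J-1})\big).\tag{4.2}$$

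**Theorem 4.1** [Uniform approximation]. *Assume (3.2), and let $\theta=\max\{\frac12,e^{-\sigma}\}$.*

*(a) For every $J\ge1$, system (4.1) has a solution with $\|u-u^J\|_{X_0}\le Cr(e^{-\sigma J}+\nu^{14})$. These solutions converge to $u$ in $X_0$ as $J\to\infty$.*

*(b) For $J\le N$, the iterates (4.2) satisfy $\|u-\tilde u^J\|_{X_0}\le Cr\big((J+1)\theta^J+\nu^{14}\big)$.*

*Proof.* By Appendix B, the map $\Phi(v)=\mathcal L^{-1}\Pi_N(h+\mathcal Q(v,v))$ preserves the ball of radius $2r$ in $X_\sigma$. On this ball it is $\frac12$-Lipschitz in both the $X_\sigma$ and the $X_0$ norm, and its fixed point is $u^N$. For $v$ in the ball and $J\le N$ we thus have

$$\|\Pi_J\Phi(v)-u^N\|_{X_0}\le\tfrac12\|v-u^N\|_{X_0}+2re^{-\sigma J}.$$

Since $\tilde u^J=\Pi_J\Phi(\tilde u^{J-1})$, induction gives (b). Taking for $v$ the fixed point $u^J$ of $\Pi_J\Phi$ gives (a) for $J\le N$.

For $J>N$, Appendix B provides $u^J=u^N+w^J$ with $\|w^J\|_{X_0}\le C\nu^{14}r$. Subtracting the equations for $w^J$ and $w$ yields

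$$\Pi_J\mathcal P'(u^N)(w^J-\Pi_Jw)=\Pi_J\big[\mathcal P'(u^N)(w-\Pi_Jw)+\mathcal Q(w^J+w,w^J-w)\big].$$

We apply Theorem 3.1 and absorb the last term. This gives $\|w^J-w\|_{X_0}\le C\nu^{-6}\|w-\Pi_Jw\|_{X_0}\to0$. ∎

In the setting of Theorem 3.3(a), $O(\ell^2)$ Helmholtz solves therefore give an error that is a positive power of $\nu$.

## 5. Convergence to the periodic state from rest

Frequency domain computations presume that the periodic solution appears once the source is switched on. To describe the switching, fix a smooth real function $\chi_1$ with $\chi_1=0$ on $(-\infty,0]$ and $\chi_1=1$ on $[1,\infty)$. We assume that the Fourier transform of $\chi_1'$ is bounded by $Ce^{-|\xi|^{1/2}/C}$, which holds if $\chi_1$ is of Gevrey class 2.

**Theorem 5.1** [Limiting amplitude principle]. *Let $\beta>0$ and $\omega>0$. There is $C_*$ such that the following holds for small $\nu$. Let $h=\operatorname{Re}(\hat he^{i\omega t})$ with $\|\hat h\|\le\exp(-C_*\ell^{4/7})$, and let $u$ be the periodic solution from Theorem 3.3(b). Then the problem*

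$$\mathcal P(p)=\chi_1(t/\ell^3)\,h,\qquad(\beta p_t+\gamma p+\partial_{\mathbf n}p)|_{\partial\Omega}=0,\qquad p(0)=p_t(0)=0$$

*has a global solution $p\in H^3_{\rm loc}([0,\infty);L^2)\cap H^1_{\rm loc}([0,\infty);H^2)$ with $1-2\eta p\ge\frac12$, and*

$$\|p(t)-u(t)\|_{H^2}+\|p_t(t)-u_t(t)\|_{H^1}\to0\qquad\text{as }t\to\infty.$$

*Proof.* See Appendix E. ∎

## 6. Conclusions

For time-analytic excitations, diffusion need not dominate the nonlinearity. In any bounded measurable medium and at almost every frequency, it may be exponentially small in an inverse power of the amplitude. The periodic solution then still exists, is uniformly bounded, and is computed by the multiharmonic scheme.

Some questions remain open. Optimality of the exponent $d+1$ is proved for reflecting walls, using excitations that contain a time-independent component. We do not claim it for $\beta>0$ or for purely sinusoidal sources. Convergence from rest is proved only in the smaller amplitude range of Theorem 3.3(b).

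## References

1. S. Acosta, B. Palacios, *Simultaneous determination of wave speed, diffusivity and nonlinearity in the Westervelt equation using complex time-periodic solutions*, arXiv:2509.10718.
2. P. Baldi, *Periodic solutions of forced Kirchhoff equations*, arXiv:math/0701394.
3. J. Bourgain, *A quantitative Oppenheim theorem for generic diagonal quadratic forms*, arXiv:1604.02087.
4. A. Celik, M. Kyed, *Nonlinear wave equation with damping: periodic forcing and non-resonant solutions to the Kuznetsov equation*, arXiv:1611.08883.
5. P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985, Chapters 2 and 3.
6. L. Hörmander, *Linear Partial Differential Operators*, Springer, 1963, Chapter VIII.
7. B. Kaltenbacher, *Periodic solutions and multiharmonic expansions for the Westervelt equation*, Evol. Equ. Control Theory 10 (2021).
8. B. Kaltenbacher, I. Lasiecka, *Global existence and exponential decay rates for the Westervelt equation*, Discrete Contin. Dyn. Syst. Ser. S 2 (2009).
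9. B. Kaltenbacher, V. Nikolić, *Parabolic approximation of quasilinear wave equations with applications in nonlinear acoustics*, SIAM J. Math. Anal. 54 (2022).
10. R. Kaufman, *On Hausdorff dimension of projections*, Mathematika 15 (1968).
11. F. Klopp, M. Vogel, *Semiclassical resolvent estimates for bounded potentials*, Pure Appl. Anal. 1 (2019).
12. D. Lafontaine, E. A. Spence, J. Wunsch, *For most frequencies, strong trapping has a weak effect in frequency-domain scattering*, Comm. Pure Appl. Math. 74 (2021).
13. C. Laurent, I. Rivas, *Periodic solutions for weakly damped systems*, arXiv:2605.18321.
14. J. M. Manley, H. E. Rowe, *Some general properties of nonlinear elements, Part I*, Proc. IRE 44 (1956).
15. J. Nick, R. Hiptmair, H. Ammari, *Floquet–Bloch analysis of wave propagation with time-periodic coefficients*, arXiv:2410.10297.
16. P. H. Rabinowitz, *Periodic solutions of nonlinear hyperbolic partial differential equations II*, Comm. Pure Appl. Math. 22 (1969).
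17. B. Rainer, B. Kaltenbacher, *Existence, uniqueness, and numerical solutions of the nonlinear periodic Westervelt equation*, arXiv:2407.17043.
18. B. Rainer, B. Kaltenbacher, *Multi parameter identification in the nonlinear periodic Westervelt equation*, arXiv:2605.15946.
19. G. B. Whitham, *Linear and Nonlinear Waves*, Wiley, 1974.

## Appendix A. Proof of Theorem 3.1

For $q=0$ the claim follows from Lemma 2.1. By the method of continuity, applied to $sq$ with $0\le s\le1$, it suffices to prove the a priori estimate.

Put $B=\Pi_Jq\Pi_J$ and $A=(I-B)^{-1}$. Both operators are self-adjoint on $L^2(\mathbb G\times\Omega)$ and commute with multiplication by functions of $x$. For each weight in (3.1), the Neumann series gives

$$\|\rho(D)(A-I)v\|\le2\kappa\|\rho(D)v\|.\tag{A.1}$$

Let $w\in\Pi_JX_0$ solve $\mathcal Lw-(Bw)_{tt}=f$, and write $F=\|f\|_{Y_0}$. By the definition of $R_m$,

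$$\|w_m\|\le R_m\big(\|f_m\|+\omega^2\|(Bw)_m\|\big).\tag{A.2}$$

*First, we estimate the low harmonics.* Let $S=\|e^{-\sigma|D|}w\|$. Using (A.2) for $|m|\le N$, we get

$$S\le M_NF+\omega^2M_N\kappa S+e^{-\sigma N}\|w\|.$$

The middle term can be absorbed, and $M_N\le C/\nu$ by Lemma 2.1. Hence

$$S\le C\nu^{-1}F+2\nu^{20}\|w\|.\tag{A.3}$$

*Second, we derive the wave action estimate.* Let $y=(I-B)w$, so that $w=Ay$ and $y_{tt}=c^2\Delta w+b\Delta w_t+f$. Define

$$z_m=-\frac{\Delta w_m}{m^2\omega^2}\quad\text{for }|m|\ge1,\qquad z_m=0\quad\text{for }|m|<1.$$

Then

$$y=c^2z+bz_t+g,\tag{A.4}$$

where $g_m=-f_m/(m\omega)^2$ for $|m|\ge1$ and $g_m=y_m$ otherwise. Since $\|e^{-\sigma|D|}y\|\le2S$ and $|c^2+im\omega b|\ge c^2$, we have

$$\|g\|\le C(e^\sigma S+F),\qquad Z:=\|e^{-\sigma|D|}z\|\le C(S+F).\tag{A.5}$$

Let $H=\operatorname{sgn}(D)$, which is a multiple of the Hilbert transform in time. By (2.1) and $\beta\ge0$,

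$$0\ge\operatorname{Im}(w,Hz)=\operatorname{Im}(Ac^2z,Hz)+\operatorname{Im}(Abz_t,Hz)+\operatorname{Im}(Ag,Hz).\tag{A.6}$$

To treat the first term, split $z=z_++z_-$ into positive and negative frequencies. Since $Ac^2$ is self-adjoint, the numbers $(Ac^2z_\pm,z_\pm)$ are real, and only the cross terms remain. By (A.1) with $\rho=e^{\sigma m}$,

$$|\operatorname{Im}(Ac^2z,Hz)|\le2\big|(e^{\sigma D}Ac^2z_-,e^{-\sigma D}z_+)\big|\le C\|e^{\sigma D}z_-\|\,\|e^{-\sigma D}z_+\|\le CZ^2.$$

For the second term, put $W^2=\int|m|\,\|\sqrt b\,z_m\|^2dm$. Then $W^2\ge\nu\|z\|^2/C$ and $\operatorname{Im}(bz_t,Hz)=\omega W^2$. By (A.1) with $\rho=\langle m\rangle^{-1/2}$,

$$|((A-I)bz_t,Hz)|\le2\kappa\|\langle D\rangle^{-1/2}\sqrt b\,z_t\|\,\|\langle D\rangle^{1/2}\sqrt b\,z\|\le3\kappa\omega W^2.$$

The third term has modulus at most $2\|g\|\|z\|$. For small $\kappa_0$, inequality (A.6) thus gives $\nu\|z\|^2\le C(Z^2+\|g\|\|z\|)$. Using $Z\le\|z\|$, (A.5) and $e^\sigma\le\nu^{-1}$, we conclude that

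$$\|z\|\le C(\nu^{-2}S+\nu^{-1}F).\tag{A.7}$$

*Third, we close the estimate in $L^2$.* For $|m|\le1/\nu$, the identity $w=y+Bw$ and (A.4) give

$$\|w_m\|\le C\|z_m\|+\|g_m\|+\|(Bw)_m\|.$$

For $|m|>1/\nu$ we use (A.2), where now $R_m\le C$. Together with (A.5) and (A.7), this yields

$$\|w\|\le C\big(\nu^{-2}S+\nu^{-1}F+\kappa\|w\|\big).$$

Inserting (A.3) and absorbing $C(\kappa+\nu^{18})\|w\|$, we obtain $\|w\|\le C\nu^{-3}F$.

*Fourth, we recover the full norm.* Write

$$w=\mathcal L^{-1}f+\mathcal L^{-1}\Pi_{1/\nu}(Bw)_{tt}+\mathcal L^{-1}(I-\Pi_{1/\nu})(Bw)_{tt}.$$

Lemma 2.1 gives $\langle m\rangle m^2R_m\le C\nu^{-3}$ for $|m|\le1/\nu$. With (3.1) it follows that

$$\|w\|_{X_0}\le C\nu^{-1}F+C\nu^{-3}\|w\|+C\kappa\|w\|_{X_0}.$$

Hence $\|w\|_{X_0}\le C\nu^{-6}F$. ∎

## Appendix B. Proof of Theorem 3.2

All maps below preserve real functions.

*First, we solve the truncated problem.* Let $\Phi(v)=\mathcal L^{-1}\Pi_N(h+\mathcal Q(v,v))$. By (2.5),

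$$\|\Phi(v)-\Phi(v')\|_{X_s}\le CM_N\|v+v'\|_{X_s}\|v-v'\|_{X_s},\qquad s\in\{0,\sigma\}.\tag{B.1}$$

Also $\|\Phi(0)\|_{X_\sigma}\le r$. For small $\varepsilon_0$, the map $\Phi$ is therefore a $\frac12$-contraction of the ball of radius $2r$ in $X_\sigma$. Its fixed point $u^N$ has the residual

$$g=h-\mathcal P(u^N)=(I-\Pi_N)\big(h+\mathcal Q(u^N,u^N)\big),\qquad\|g\|_{Y_0}\le Ce^{-\sigma N}r\le C\nu^{20}r.$$

*Second, we correct $u^N$.* Theorem 3.1 applies to $q=2\eta u^N$, for which $\mathcal P'(u^N)w=\mathcal Lw-(qw)_{tt}$. Let $N<J\le\infty$ and $w\in\Pi_JX_0$. Then $u^N+w$ solves (4.1) if and only if

$$w=\big(\Pi_J\mathcal P'(u^N)|_{\Pi_JX_0}\big)^{-1}\Pi_J\big(g+\mathcal Q(w,w)\big).$$

On the ball of radius $2\nu^7$ in $\Pi_JX_0$, the right-hand side has Lipschitz constant at most $C\nu$. Its value at $0$ has norm at most $C\nu^{14}r$. So it has a unique fixed point $w^J$ in this ball, and $\|w^J\|_{X_0}\le C\nu^{14}r$.

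The case $J=\infty$ gives the solution $u$, with $\|u\|_{X_0}\le3r$. By (2.4), $|2\eta u|\le C\varepsilon_0\le\frac12$. Both fixed points depend smoothly on $h$, by the implicit function theorem.

*Third, we prove uniqueness.* Let $\tilde u$ be any solution in the stated class. Then $\Pi_N\tilde u=\Phi(\tilde u)$, and (B.1) gives

$$\|\tilde u-u^N\|_{X_0}\le\nu^7+\tfrac12\|\tilde u-u^N\|_{X_0}.$$

Thus $\tilde u-u^N$ lies in the ball of the second step, and $\tilde u=u$. ∎

## Appendix C. Proof of Lemma 2.2

Since $\|\Delta v\|\le C(\|L_m^0v\|+m^2\|v\|)$, it suffices to bound $\|v\|$. Small $|m|$ is treated as in Lemma 2.1, and negative $m$ by conjugation.

**(a)** Let $(v,\phi)_c=\int_\Omega c^{-2}v\bar\phi$ and $\mathfrak a(v,\phi)=(\nabla v,\nabla\phi)+\gamma(v,\phi)_\partial$. Fix $\omega_0>0$, and let $K\ge\omega_0$ and $0<s\le1$. Let $E(K,s)$ be the set of $k\in[K,2K]$ for which some $v\in H^2$ satisfies

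$$\partial_{\mathbf n}v+(\gamma+i\beta k)v=0,\qquad\|v\|_c=1,\qquad\|f\|_c\le sK,\quad\text{where }f=-k^2v-c^2\Delta v.$$

We claim that $E(K,s)$ has outer measure at most $CsK^d$.

The weak form of the equation is

$$\mathfrak a(v,\phi)+i\beta k(v,\phi)_\partial-k^2(v,\phi)_c=(f,\phi)_c.$$

Taking $\phi=v$ gives $\beta\|v\|_\partial^2\le s$ and $\mathfrak a(v,v)\le C_1K^2$.

Let $k_1<\dots<k_n$ be $s$-separated points of $E(K,s)$, with associated functions $v_j,f_j$. Subtracting the weak forms gives

$$(k_j^2-k_{j'}^2)(v_j,v_{j'})_c=i\beta(k_j+k_{j'})(v_j,v_{j'})_\partial-(f_j,v_{j'})_c+(v_j,f_{j'})_c.$$

Therefore $|(v_j,v_{j'})_c|\le2/|j-j'|$ for $j\ne j'$. The operator $G=\sum_j(\cdot,v_j)_c\,v_j$ thus has Hilbert–Schmidt norm at most $C\sqrt n$.

Let $P$ be the spectral projection of $\mathfrak a$, with respect to $(\cdot,\cdot)_c$, onto $[0,2C_1K^2]$. Then $\|Pv_j\|_c^2\ge\frac12$. By the min-max principle and Weyl's bound, $P$ has rank at most $CK^d$. Hence

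$$n/2\le\operatorname{tr}(PG)\le CK^{d/2}\sqrt n.$$

So $n\le CK^d$, which proves the claim.

Now take $K=m\omega_0$ and $s=m^{-d-\varepsilon}$. The set of $\omega\in[\omega_0,2\omega_0]$ with $m\omega\in E(K,s)$ has outer measure at most $Cm^{-1-\varepsilon}$. By the Borel–Cantelli lemma, for almost every $\omega$ and all large $m$,

$$\|v\|\le Cm^{d-1+\varepsilon}\|L_m^0v\|.$$

For each fixed $m$, letting $s\to0$ shows that such a bound holds with a finite constant for almost every $\omega$. Taking countably many $\omega_0$ and $\varepsilon$ completes the proof.

**(b)** Let $f=L_m^0v$, with $m$ bounded away from zero. The imaginary part of the weak form gives $\beta m\omega\|v\|_\partial^2\le C\|f\|\|v\|$. By the boundary condition,

$$\Theta:=\|v\|_\partial+\|\partial_{\mathbf n}v\|_\partial\le C\langle m\rangle(\|f\|\|v\|)^{1/2}.$$

In $\mathbb R^d$ we have $\Delta(1_\Omega v)=1_\Omega\Delta v+g$, where $g$ is supported on $\partial\Omega$ and $\|g\|_{H^{-2}}\le C\Theta$. Let $\Gamma$ be the fundamental solution of $\Delta$, and fix $\zeta\in C_c^\infty(\mathbb R^d)$ equal to $1$ near $\overline\Omega$. The function $v_1=\zeta\,(\Gamma*g)$ satisfies $\|v_1\|+\|\Delta v_1-g\|\le C\Theta$. Hence $v_2=1_\Omega v-v_1$ belongs to $H^2(\mathbb R^d)$, is supported in $\operatorname{supp}\zeta$, and satisfies

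$$|\Delta v_2|\le Cm^2|v_2|+g_1,\qquad\|g_1\|\le C(\|f\|+\langle m\rangle^2\Theta).$$

Let $\varphi=|x-x_0|^2$ with $x_0\notin\operatorname{supp}\zeta$. The classical Carleman estimate [6] states that

$$\tau^{3/2}\|e^{\tau\varphi}v_2\|\le C\|e^{\tau\varphi}\Delta v_2\|\qquad\text{for large }\tau.$$

Choosing $\tau$ to be a large multiple of $\langle m\rangle^{4/3}$ absorbs the term $Cm^2|v_2|$. We obtain

$$\|v\|\le e^{C\langle m\rangle^{4/3}}\big(\|f\|+(\|f\|\|v\|)^{1/2}\big),$$

and Young's inequality gives the claim. ∎

## Appendix D. Proof of Theorem 3.4

**Lemma D.1.** *For almost every $(a,\omega)\in(0,\infty)^{d+1}$, every $\varepsilon>0$ and all large $n$, there are an integer $1\le m\le n$ and a Robin eigenvalue $\lambda$ of the box such that $|\lambda/m^2-\omega^2|\le n^{-(d+1)+\varepsilon}$.*

*Proof.* The Robin eigenvalues of an interval of length $a_1$ are $\mu^2$, where $a_1\mu=j\pi+2\arctan(\gamma/\mu)$ and $j\in\mathbb N_0$. By the implicit function theorem, $\mu=j\pi/a_1+j^{-1}\mu_*(j^{-1},a_1)$ for large $j$, with $\mu_*$ smooth up to $j^{-1}=0$. Hence the eigenvalues of the box satisfy

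$$\lambda_{\mathbf j}(a)=F(\mathbf j,a)+O(1),\qquad F(\xi,a)=\pi^2\sum_{l=1}^d\xi_l^2/a_l^2,$$

locally uniformly in $C^3$ with respect to $a$.

Let $(a,y)$, with $y=\omega^2$, range over a compact set $\mathcal K\subset(0,\infty)^{d+1}$. Choose a closed cube $\mathcal B\subset(0,\infty)^d$ so large that, uniformly on $\mathcal K$,

$$|\{\xi\in\mathcal B:|F(\xi,a)-y|\le s/4\}|\ge s/C\qquad\text{for small }s.\tag{D.1}$$

Let $\varepsilon$ be small. Divide $\mathcal B$ into $P\asymp n^{d+1-d\varepsilon}$ equal cubes of side $\varrho\asymp n^{-1-1/d+\varepsilon}$. Call such a cube *good* if it contains a rational point $\mathbf j/m$ with $m\le n$, and *bad* otherwise.

By Dirichlet's theorem, every $\xi$ satisfies $|\xi-\mathbf j/m|_\infty\le m^{-1}n^{-1/d}$ for some $\mathbf j$ and some $m\le n$. If $\xi$ lies in the concentric half-size copy of a bad cube, then $m\le Cn^{1-\varepsilon}$. The bad cubes therefore have total measure at most

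$$C\sum_{m\le Cn^{1-\varepsilon}}m^d(m^{-1}n^{-1/d})^d\le Cn^{-\varepsilon}.\tag{D.2}$$

Select one point $\xi=\mathbf j/m$ in each good cube, and expand the fraction so that $n/2<m\le n$. Then

$$f_\xi(a):=\lambda_{\mathbf j}(a)/m^2=F(\xi,a)+O(n^{-2})\quad\text{in }C^3.$$

Take $0\le\varphi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and define

$$g_s(a,y)=\frac1{Ps}\sum_\xi\varphi\Big(\frac{y-f_\xi(a)}s\Big),\qquad s_1=n^{-\varepsilon/2},\qquad s_2=n^\varepsilon/P.$$

By (D.1) and (D.2), $g_{s_1}\ge1/C$ on $\mathcal K$ for large $n$.

Let $0\le\zeta\in C_c^\infty((0,\infty)^d)$ equal $1$ on the projection of $\mathcal K$. Suppose that $|\xi-\xi'|\ge\varrho$. Since $\varrho\gg n^{-2}$, one partial derivative of $f_\xi-f_{\xi'}$ has modulus at least $|\xi-\xi'|/C$ on $\operatorname{supp}\zeta$. All its derivatives up to order three are $O(|\xi-\xi'|)$. Two integrations by parts, combined with the trivial bound, give

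$$\Big|\int\zeta\,e^{it(f_\xi-f_{\xi'})}\,da\Big|\le C\big(|t|\,|\xi-\xi'|\big)^{-3/2}.$$

As $3/2<d$, the sum of these bounds is at most $CP^2|t|^{-3/2}$. There are only $O(P)$ other pairs. Plancherel's theorem in $y$ now gives

$$
\begin{aligned}
\iint\zeta\,|g_{s_1}-g_{s_2}|^2\,dy\,da&\le C\int|\hat\varphi(s_1t)-\hat\varphi(s_2t)|^2\big(P^{-1}+|t|^{-3/2}\big)\,dt\\
&\le C\big((Ps_2)^{-1}+s_1^{1/2}\big)\le Cn^{-\varepsilon/4}.
\end{aligned}
$$

Hence $g_{s_2}>0$ on $\mathcal K$ outside a set of measure $Cn^{-\varepsilon/4}$. Where $g_{s_2}>0$, some $\xi$ satisfies $|f_\xi(a)-y|\le s_2\le Cn^{-(d+1)(1-\varepsilon)}$. The Borel–Cantelli lemma along dyadic $n$, applied for countably many $\mathcal K$ and $\varepsilon$, completes the proof. ∎

*First, we construct a state with singular linearization.* Apply Lemma D.1 with $n=\lfloor\ell/(16\sigma)\rfloor$ and with $\varepsilon/2$ in place of $\varepsilon$. We may assume $\varepsilon<1$. Let $\phi$ be a real eigenfunction for $\lambda$, and put $k=m\omega$ and $\vartheta=\nu k$. The function

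$$y(t)=\cos kt+\tfrac\vartheta8(9\sin kt+\sin3kt)$$

satisfies

$$
\begin{aligned}
-y''&=k^2\cos kt\,\big(1+\tfrac94\vartheta\sin2kt\big),\\
y+\nu y'&=\cos kt\,\big(1+\tfrac14\vartheta\sin2kt+\tfrac32\vartheta^2\cos^2kt\big).
\end{aligned}
$$

Consequently $\alpha y''+\lambda(y+\nu y')=0$, where

$$\alpha(t)=\frac\lambda{k^2}\cdot\frac{1+\frac14\vartheta\sin2kt+\frac32\vartheta^2\cos^2kt}{1+\frac94\vartheta\sin2kt}.$$

Consider the Banach algebra of $T$-periodic functions with norm $\sum_je^{3\sigma|j|}|\alpha_j|$. In it, $\sin2kt$ and $\cos^2kt$ have norm at most $e^{6\sigma n}\le\nu^{-3/8}$. Since $\vartheta\le C\nu\ell$, the norm of $\alpha-1$ is at most $C\ell^{-(d+1)+\varepsilon/2}$.

Define

$$u^*=\tfrac12(1-\alpha(t))\,\psi(x),\qquad w^*=y''(t)\,\phi(x).$$

Both functions belong to $X_{2\sigma}$, and $\|u^*\|_{X_{2\sigma}}\le C\ell^{-(d+1)+\varepsilon/2}$. Since $1-2\eta u^*=\alpha$,

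$$\mathcal P'(u^*)w^*=\big(\alpha y''+\lambda(y+\nu y')\big)''\phi=0.$$

As $\mathcal P$ is quadratic, $\mathcal P(u^*+\tau w^*)=\mathcal P(u^*-\tau w^*)$ for all $\tau$. A sufficiently small $\tau>0$ gives $u_\pm$ and $h$.

*Second, we bound $\delta_*$.* For $0\le s\le1$, the excitations $h_s=\mathcal P(su^*)$ satisfy $\|h_s\|_{Y_{2\sigma}}<\ell^{-(d+1)+\varepsilon}$. Suppose that a map $\mathcal S$ as in the definition of $\delta_*$ exists on the ball of this radius.

Let $s_0\in(0,1]$ be the first $s$ at which $\mathcal P'(su^*):X_0\to Y_0$ is not invertible. For $s<s_0$, the map $\mathcal P$ is injective near $su^*$. By connectedness, $\mathcal S(h_s)=su^*$ for $s<s_0$, and by continuity this also holds at $s_0$. Differentiating $\mathcal P\circ\mathcal S=\mathrm{id}$ at $h_{s_0}$ shows that the range of $\mathcal P'(s_0u^*)$ contains $Y_{2\sigma}$, which is dense in $Y_0$.

On the other hand,

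$$\mathcal P'(s_0u^*)=\big[\mathcal L-2(I-\Pi_{1/\nu})\mathcal Q(s_0u^*,\cdot)\big]-2\Pi_{1/\nu}\mathcal Q(s_0u^*,\cdot).$$

The bracket is invertible by Lemma 2.1, (2.5) and a Neumann series. The last operator is compact, because $X_0$ embeds compactly into $L^2(\mathbb T\times\Omega)$. Thus $\mathcal P'(s_0u^*)$ is Fredholm of index zero with dense range, and is therefore invertible. This contradiction proves $\delta_*(\nu)\le\ell^{-(d+1)+\varepsilon}$. The matching lower bound is Theorem 3.3(a). ∎

## Appendix E. Proof of Theorem 5.1

Take $\sigma=\ell^{4/7}$ and $\Lambda=\ell^3e^{2\sigma}$. Let $\overline M$ denote $M_N$ for $\mathbb G=\mathbb R$. As in Theorem 3.3(b), $\overline M\le e^{C\sigma}$ and $r\le Ce^\sigma\|\hat h\|$. For large $C_*$, the quantity $\overline M^2\Lambda r$ is therefore as small as we wish. We solve the equation on the whole time axis, and then show that the solution vanishes for $t\le0$. Below, $s\in\{0,\sigma\}$.

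*First, we smooth the cutoff.* Let $\chi(t)=\chi_1(t/\ell^3)$ and $\chi_0=\varphi(D)\chi$, where $\varphi\in C_c^\infty(-1,1)$ is real, even and equal to $1$ on $[-\frac12,\frac12]$. The assumption on $\chi_1$ gives

$$\|\chi-\chi_0\|_{H^3(\mathbb R)}\le Ce^{-\ell^{3/2}/C}\le\nu^{20}.$$

The function $\chi_0$ is bounded, and multiplication by it shifts frequencies by at most $1$. By decomposing into unit frequency intervals, we see that this multiplication has norm at most $Ce^{2\sigma}$ in the $X_s$ norm and in the weighted $L^2$ norms of (3.1).

Let $\zeta$ be one of the functions $\chi_0'$, $\chi_0''$, $\chi_0^2-\chi_0$, $(\chi_0^2)'$, $(\chi_0^2)''$. It has frequencies in $[-2,2]$ and $L^2$ norm at most $C\ell^3$. Multiplication by $\zeta$ therefore maps periodic functions to functions on $\mathbb R$, with norm at most $C\Lambda$ in the $X_s$ and the $Y_s$ norms.

*Second, we restore the boundary condition.* Given $g$ on $\mathbb R\times\Omega$, define $Eg$ by letting $v=(Eg)_m$ solve

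$$\Delta v=\langle m\rangle^2v\ \text{ in }\Omega,\qquad\partial_{\mathbf n}v+(\gamma+i\beta m\omega)v=g_m\ \text{ on }\partial\Omega.$$

Testing with $v$ gives $\langle m\rangle^2\|v\|^2+\|\nabla v\|^2\le\|g_m\|_\partial\|v\|_\partial$. We apply the trace inequality $\|\cdot\|_\partial^2\le C\|\cdot\|\,\|\cdot\|_{H^1}$ to both factors. It gives $\|g_m\|_\partial\le C\langle m\rangle^{-3/2}|g_m|_m$, and then

$$\langle m\rangle\|v\|+\|v\|_{H^1}\le C\langle m\rangle^{-2}|g_m|_m.$$

Elliptic regularity now yields $|v|_m\le C|g_m|_m$. For periodic $U\in X_s$, the function

$$\mathcal CU=\chi_0U+U_1,\qquad U_1=-\beta E(\chi_0'U),$$

satisfies the boundary condition in (1.1), and $\|U_1\|_{X_s}\le C\Lambda\|U\|_{X_s}$.

Put $\mathcal G(U)=\chi_0\mathcal P(U)-\mathcal P(\mathcal CU)$. Explicitly,

$$
\begin{aligned}
\mathcal G(U)={}&-\chi_0''U-2\chi_0'U_t+b\chi_0'\Delta U-\mathcal LU_1+\mathcal Q(2\chi_0U+U_1,U_1)\\
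&+\eta\big[(\chi_0^2-\chi_0)(U^2)_{tt}+2(\chi_0^2)'(U^2)_t+(\chi_0^2)''U^2\big].
\end{aligned}
$$

By the first step and the product estimate behind (2.5), the map $\mathcal G:X_s(\mathbb T)\to Y_s(\mathbb R)$ is $C\Lambda$-Lipschitz on the ball of radius $1/\Lambda$. Likewise,

$$\|\mathcal Q(\mathcal CU,v)\|_{Y_s}\le C\Lambda\|U\|_{X_s}\|v\|_{X_s}.$$

*Third, we construct the solution.* We seek $p=\mathcal Cu+v$ with $v\in X_0(\mathbb R)$. The equation $\mathcal P(p)=\chi h$ becomes

$$\mathcal Lv=\mathcal F(u,v)+(\chi-\chi_0)h,\qquad\mathcal F(U,v):=\mathcal G(U)+2\mathcal Q(\mathcal CU,v)+\mathcal Q(v,v).$$

Since $\overline M^2\Lambda r$ is small, the contraction principle in $X_\sigma(\mathbb R)$ gives a solution of

$$v^N=\mathcal L^{-1}\Pi_N\mathcal F(u^N,v^N),\qquad\|v^N\|_{X_\sigma}\le C\overline M\Lambda r.$$

The function $q=2\eta(\mathcal Cu^N+v^N)$ satisfies (3.1) with $\kappa\le C\overline M\Lambda r$, so Theorem 3.1 applies on $\mathbb R$. The remainder $w=v-v^N$ has to solve

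$$\mathcal Lw-(qw)_{tt}=g+\mathcal Q\big(2\mathcal C(u-u^N)+w,\,w\big),$$

where

$$g=\mathcal F(u,v^N)-\Pi_N\mathcal F(u^N,v^N)+(\chi-\chi_0)h.$$

We have $\|u-u^N\|_{X_0}\le C\nu^{14}r$ and $\|\mathcal F(u^N,v^N)\|_{Y_\sigma}\le C$. Hence $\|g\|_{Y_0}\le C\nu^{14}$. A contraction in the ball of radius $\nu^7$ in $X_0(\mathbb R)$ now gives $w$.

The resulting solution satisfies $\|p\|_{L^\infty}\le C(\overline M\Lambda r+\nu^7)$, which is small. Moreover,

$$p-\chi u\in H^1(\mathbb R;H^2)\cap H^2(\mathbb R;H^1).$$

This proves the asserted convergence as $t\to\infty$.

*Fourth, we verify the initial conditions.* Let

$$\mathcal E=\|\nabla p_t\|^2+\gamma\|p_t\|_\partial^2+\|c\Delta p\|^2.$$

This function is integrable on $(-\infty,0)$ and tends to zero at $-\infty$. By elliptic regularity, $\|p\|_{H^2}^2+\|p_t\|_{H^1}^2\le C\mathcal E$. For $t\le0$ we have $\chi=0$, and the equation can be written as

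$$\mathcal Lp=\frac{2\eta}{1-2\eta p}\Big(p\,(c^2\Delta p+b\Delta p_t)+p_t^2\Big).$$

Testing with $-\Delta p_t$ gives

$$\tfrac12\mathcal E'+\beta\|p_{tt}\|_\partial^2+\|\sqrt b\,\Delta p_t\|^2\le C\big(\mathcal E+\nu\|p\|_{L^\infty}\|\Delta p_t\|\big)\|\Delta p_t\|.$$

Since $\|p\|_{L^\infty}$ is small, it follows that $\mathcal E'\le C\nu^{-1}\mathcal E^2$. For $t_0<t\le0$, Gronwall's inequality gives

$$\mathcal E(t)\le\mathcal E(t_0)\exp\Big(C\nu^{-1}\int_{-\infty}^0\mathcal E\Big).$$

Letting $t_0\to-\infty$ shows that $p=0$ for $t\le0$. ∎
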